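\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}_1}
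\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Exact convergence rates of Langevin-Simulated Annealing\\ algorithms with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the annealing diffusion $dY_t=-\sigma\sigma^\top\nabla V(Y_t)dt+\frac12a(t)^2\Upsilon(Y_t)dt+a(t)\sigma(Y_t)dW_t$, where $a(t)=A\log^{-1/2}(t+e)$, and its Euler scheme with noisy gradients. Bras and Pag\`es bounded the $L^1$-Wasserstein distance between the law of $Y_t$ and the Gibbs measure $\nu_{a(t)}\propto e^{-2V/a(t)^2}$ by $t^{-\alpha}$, $\alpha<1$, for $A$ large enough. We find the true rate, for every $A$ above the classical annealing threshold and without any non-degeneracy assumption on $V$. Up to powers of $\log t$, the distance is at most $t^{-1+2K/A^2}$, where $K$ is the largest value of the height of a barrier minus \emph{twice} the energy of the well that it encloses. This exponent is optimal unless several global wells have exactly proportional volumes, in which case it can fail to be. For a single minimizer and under non-degeneracy conditions we obtain an equivalent, whose explicit constant shows the effect of $\sigma$. The Euler scheme adds an error of the order of its step, up to logarithms, and this is optimal too.
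\end{abstract}

\noindent\textbf{\textit{MSC Classification--}} 60J60, 62L20, 65C30, 60H35

\section{Introduction}

Let $V:\R^d\to\R^+$ be a coercive function with minimum $0$. Langevin-simulated annealing looks for $\argmin(V)$ by running a noisy gradient descent whose noise is slowly switched off. If the descent is preconditioned by a matrix field $M=\sigma\sigma^\top$, as is common in Machine Learning, the noise is multiplicative and the dynamics is
\begin{equation}\label{eq:Y}
dY_t=b_{a(t)}(Y_t)dt+a(t)\sigma(Y_t)dW_t,\qquad b_a=-M\nabla V+\frac{a^2}{2}\Upsilon,\qquad a(t)=\frac{A}{\sqrt{\log(t+e)}},
\end{equation}
with $\Upsilon_i=\sum_j\partial_jM_{ij}$. When $a$ is frozen, the Gibbs measure $\nu_a\propto e^{-2V/a^2}$ is invariant. How fast $\nu_a$ concentrates on $\argmin(V)$ is a static question. The error due to the dynamics is the distance between the law of $Y_t$ and $\nu_{a(t)}$, and this distance is our subject.

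For additive noise, convergence goes back to \cite{CHS}, and to \cite{GM} for the stochastic gradient algorithm. The threshold for convergence is $A^2=2E$, where $E$ is the critical depth of $V$ \cite{HKS,Miclo,FT}. Above it, the entropy method of \cite{Miclo}, made explicit for Morse potentials in \cite{TZ}, bounds the total variation distance to $\nu_{a(t)}$ by $t^{-\kappa/2+o(1)}$, where $\kappa=1-2E/A^2$. The Euler scheme is treated in \cite{TZ,TWZ} for steps of size $O(1/t)$ at time $t$. Large deviations of $V(Y_t)$ are studied in \cite{Marquez}. Recently, Wang and Zhu \cite{WZ} obtained the occupation probabilities of singular minima up to a relative error $o(1)$, under a stronger condition on $A$, for the diffusion and for an implicit scheme.

For multiplicative noise, Bras and Pag\`es \cite[Theorem 2.1]{BP} proved the bound $t^{-\alpha}$, $\alpha<1$, for the $L^1$-Wasserstein distance, for $Y$ and for its Euler scheme with square summable steps. They assume that $A$ is large enough, that the minimizers are non-degenerate and that the drift is strictly monotone outside a compact set. Total variation is treated in \cite{BP2}. We know of no earlier work that identifies the exponent.

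\medskip

We show that for every $A^2>2E$ the rate is $t^{-\theta}$ up to logarithms, with
\[
\theta=1-\frac{2K}{A^2},\qquad K=\sup_x\big(H(x,x^\star)-2V(x)\big),
\]
apart from one exceptional situation described below. Here $H(x,x^\star)$ is the height that a path must reach to go from $x$ to a minimizer $x^\star$. By comparison, $E=\sup_x(H(x,x^\star)-V(x))$, so that $\theta\ge\kappa$. The factor $2$ has a simple explanation. At inverse temperature $\beta=2/a^2$, a well with bottom $\Delta$ and exit at height $H$ has equilibrium mass $e^{-\beta\Delta}$. This mass changes at a relative speed of order $1/t$, and the process follows it with a delay $e^{\beta(H-\Delta)}$. The excess mass is therefore about $t^{-1}e^{\beta(H-2\Delta)}$. In particular the well that decides the rate need not be the deepest one.

The proof establishes a first order expansion of the law of $Y_t$ in terms of the Poisson equation of the frozen diffusion (Proposition \ref{prop:expansion}). This is the linear response formula familiar in physics, see \cite{SC}. The difficulty is that the relaxation time may be almost as large as $t$, while the remainder has to be smaller than $t^{-\theta}$. Two estimates make this possible. The first is an $L^1$--$L^2$ Poincar\'e inequality with constant $e^{\beta K}$, proved by the path method of \cite{HKS}. The second is an $L^1$ gradient bound for the frozen semigroup which does not involve the spectral gap. It combines the truncation method of \cite{BG} with the interpolation argument of \cite{Stein}. We insert them in the domino decomposition of the weak error \cite{TT,PP,BP}. The reduction to a torus follows \cite{FT}, and a comparison with the frozen diffusion on a final time interval is also used in \cite{WZ}.

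Three questions are left open: the critical value $A^2=2E$, the exponent in the exceptional situation, and the best power of the logarithm in the discretization error.

\medskip

Section \ref{sec:main} contains the assumptions and the results. In Section \ref{sec:torus} we reduce the problem to a torus. Section \ref{sec:frozen} deals with the frozen diffusion. In Section \ref{sec:decreasing} we treat the SDE and the scheme together and prove the main theorem. The equivalents are proved in Section \ref{sec:equiv}, with a capacity computation in the Appendix.

\bigskip

\textsc{Notations}

The law of $X$ is $[X]$ and $\nu f=\int f\,d\nu$. The distances $\W(\mu,\nu)$ and $\dtv(\mu,\nu)$ are the suprema of $\mu f-\nu f$ over $1$-Lipschitz functions and over continuous functions with $|f|\le1$ respectively. We set
\[
\eps_t=a(t)^2/2,\qquad \beta_t=1/\eps_t=2A^{-2}\log(t+e),\qquad U=1+V .
\]
The constants $C,c>0$ do not depend on the time, the starting point or the test function. The exponent $k$ depends only on $d$. All three may change from line to line. We write $u\lesssim v$ if $u\le C\beta^kv$ for large $\beta$. Thus $\lesssim$ hides powers of $\log t$.

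\section{Assumptions and main results}\label{sec:main}

\subsection{Assumptions}

We assume throughout:
\begin{itemize}[leftmargin=1.4cm]
\item[$(\mathcal H_V)$] $V$ is $\mathcal C^2$ and coercive, $\min V=0$, $\nabla^2V$ is bounded, and $|\nabla V|^2\ge cV$ outside a compact set.
\item[$(\mathcal H_\sigma)$] $\sigma$ is $\mathcal C^2$, bounded and Lipschitz continuous, and $M=\sigma\sigma^\top\ge cI_d$.
\end{itemize}
The bound on the Hessian gives $|\nabla V|^2\le CV$. Along the gradient flow $\sqrt V$ decreases at least linearly in the arc length, until a fixed compact set is reached. Hence, for some $c_0\in(0,1)$ and all $a\le A$,
\begin{equation}\label{eq:drift}
c(1+|x|^2)\le U\le C(1+|x|^2),\qquad |b_a|\le CU^{1/2},\qquad \nabla V\cdot b_a\le-2c_0U+C .
\end{equation}
Let $Y$ solve \eqref{eq:Y} with $Y_0=x_0$.\footnote{The correction term is printed as $a^2\Upsilon$ in \cite{BP}. The coefficient that makes $\nu_a$ invariant, as intended there, is $a^2/2$; see \eqref{eq:L}.}

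Let $(\gamma_n)$ be positive steps that decrease to $0$, with $\Gamma_n=\gamma_1+\dots+\gamma_n\to\infty$. Let $N(t)=\max\{n:\Gamma_n\le t\}$, and let $\bar\gamma(t)=\gamma_{N(t/2)+1}$ be the largest step used after time $t/2$. Let $(\zeta_n)$ be i.i.d.\ measurable random fields, independent of $W$, with $\Ex\zeta_1(x)=0$. The Euler-Maruyama scheme starts from $x_0$ and is given for $t\in[\Gamma_n,\Gamma_{n+1}]$ by
\[
\bar Y_t=\bar Y_{\Gamma_n}+(t-\Gamma_n)\big(b_{a(\Gamma_n)}+\zeta_{n+1}\big)(\bar Y_{\Gamma_n})+a(\Gamma_n)\sigma(\bar Y_{\Gamma_n})(W_t-W_{\Gamma_n}).
\]
For the scheme we also assume:
\begin{itemize}[leftmargin=1.4cm]
\item[$(\mathcal H_\gamma)$] $V$ and $\sigma$ are $\mathcal C^3$, and for some $\eta>0$ one of the following holds:

(i) $\bar\gamma(t)=O(t^{-\eta})$, and $\Ex|\zeta_1(x)|^p\le C_pU^{p/2}(x)$ for all $p\ge1$ and all $x$;

(ii) $\sup_x\Ex\exp(\eta|\zeta_1(x)|/U^{1/2}(x))<\infty$.
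\end{itemize}
These assumptions follow from those of \cite[Theorem 2.1]{BP}, after subtracting $\min V$. Indeed, monotonicity outside a compact set gives $|\nabla V(x)|\ge c|x|-C$. Moreover $\sum\gamma_n^2<\infty$ gives $\bar\gamma(t)=o(1/t)$, since $t\gamma_{N(t)+1}\le2\sum_{n>N(t/2)}\gamma_n^2$.

\medskip

Let $H(x,y)$ be the infimum of $\max V$ over the continuous paths from $x$ to $y$. Fix $x^\star\in\argmin(V)$ and set
\[
E=\sup_x\big(H(x,x^\star)-V(x)\big),\quad K=\sup_x\big(H(x,x^\star)-2V(x)\big),\quad \kappa=1-\frac{2E}{A^2},\quad\theta=1-\frac{2K}{A^2}.
\]
The function $H$ is continuous and $H(x,x^\star)=V(x)$ for large $|x|$, so both suprema are attained. They do not depend on $x^\star$, because $H(x,z)\le\max(H(x,y),H(y,z))$. We have $0\le K\le E$, so $0<\kappa\le\theta\le1$ when $A^2>2E$.

We say that $V$ is \emph{balanced} if $K>0$, the supremum defining $K$ is attained only on $\argmin(V)$, and for every connected component $\mathcal O$ of $\{V<K\}$ the ratio
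\begin{equation}\label{eq:ratio}
\vol(\mathcal O\cap\{V<r\})\,/\,\vol(\{V<r\})
\end{equation}
is constant for all small $r>0$. This requires several minimizers. A symmetric double well is an example.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume $(\mathcal H_V)$, $(\mathcal H_\sigma)$ and $A^2>2E$. Let $\dist$ be either $\W$ or $\dtv$. There is $k=k(d)$ such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item For every $x_0\in\R^d$ and $t\ge2$,
\[
\dist([Y_t],\nu_{a(t)})\le C\,U(x_0)\,\log^k(t)\;t^{-\theta}.
\]
\item Fix $x_0$. If $K=0$, or if the supremum defining $K$ is attained outside $\argmin(V)$, then for all large $t$
\[
\dist([Y_t],\nu_{a(t)})\ge\log^{-k}(t)\;t^{-\theta}.
\]
This covers every $V$ with a single minimizer. More generally, if $V$ is not balanced, then
\[
\limsup_{t\to\infty}\frac{\log\dist([Y_t],\nu_{a(t)})}{\log t}=-\theta .
\]
\item Assume also $(\mathcal H_\gamma)$. For every $x_0\in\R^d$ and $t\ge2$,
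\[
\W([\bar Y_t],\nu_{a(t)})\le C\,U(x_0)\,\log^k(t)\,\big(t^{-\theta}+\bar\gamma(t)\big).
\]
If $\bar\gamma(t)=O(t^{-\theta'})$ for some $\theta'>\theta$, then (b) holds for $\W([\bar Y_t],\nu_{a(t)})$. If $\bar\gamma(t)\log^2t\to0$, then for all large $t$
\begin{equation}\label{eq:steplower}
\sup_{s\in[t,2t]}\W([\bar Y_s],\nu_{a(s)})\ge c\,\frac{\gamma_{N(2t)}}{\log^2t}-\frac Ct .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The bound $t^{-\alpha}$ of \cite{BP} thus holds as soon as $A^2>\max(2E,2K/(1-\alpha))$. If $V$ is not balanced, it fails for $2E<A^2<2K/(1-\alpha)$. If $\nu_a$ has a limit $\nu^\star$ as $a\to0$, then $\W([Y_t],\nu^\star)$ differs from the static quantity $\W(\nu_{a(t)},\nu^\star)$ by at most the bound in (a), and likewise for the scheme. Under $(\mathcal H_\gamma)$(ii), steps as large as $\gamma_n=\log^{-k-1}(n+1)$ still give convergence to $\nu^\star$.
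\end{remark}

\begin{remark}
Let $\gamma_n=\gamma_1n^{-\alpha}$ with $0<\alpha<1$, so that $\bar\gamma(t)$ is of order $t^{-\alpha/(1-\alpha)}$, and let $V$ be not balanced. By (c), the exact exponent of the scheme, in the sense of the upper limit in (b), is $\min(\theta,\alpha/(1-\alpha))$, except possibly when $(\alpha,\theta)=(1/2,1)$. In terms of the number $n$ of iterations, the bound in (c) is best for $\alpha=\theta/(1+\theta)$, where it is $n^{-\theta/(1+\theta)}\log^kn$. These steps are not square summable.
\end{remark}

The exception in (b) is a real one, see Remark \ref{rem:balanced}.

\subsection{The non-degenerate case}

The exponent $\theta$ does not depend on $\sigma$. The next result removes the logarithmic uncertainty and shows where $\sigma$ enters. We write $Q_x=\nabla^2V(x)$.

\begin{theorem}\label{thm:equiv}
Assume $(\mathcal H_V)$, $(\mathcal H_\sigma)$, $A^2>2E$, $\argmin(V)=\{x^\star\}$ and $Q:=Q_{x^\star}>0$. Fix $x_0$.
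\begin{enumerate}[label=(\alph*)]
\item Assume that $H(x,x^\star)<2V(x)$ for all $x\ne x^\star$. Let $S$ be the symmetric solution of $QM(x^\star)S+SM(x^\star)Q=Q$. Let $G\sim\mathcal N(0,Q^{-1})$ and $q=\frac12(G^\top SG-\tr(SQ^{-1}))$. Then
\[
\dtv([Y_t],\nu_{a(t)})\sim\frac{\Ex|q|}{t\log t},\qquad
\W([Y_t],\nu_{a(t)})\sim\frac{A}{\sqrt2}\;\frac{\sup_{[f]_{\mathrm{Lip}}\le1}\Ex[qf(G)]}{t\log^{3/2}t}.
\]
\item Assume that $K>0$, that the supremum defining $K$ is attained at a single point $m$, and that $Q_m>0$. Assume that $V$ has a single critical point $z$ at the level $H_m=H(m,x^\star)$, that $z$ is a non-degenerate saddle of index one, and that its two descending directions lead into the components of $\{V<H_m\}$ containing $m$ and $x^\star$. Let $-\mu$ be the negative eigenvalue of $M(z)Q_z$. Then
\[
\dtv([Y_t],\nu_{a(t)})\sim\frac{2c_\sigma}{t^{\theta}},\qquad\W([Y_t],\nu_{a(t)})\sim\frac{c_\sigma|m-x^\star|}{t^{\theta}},\qquad
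c_\sigma=\frac{4\pi V(m)\sqrt{\det Q\,|\det Q_z|}}{A^2\mu\det Q_m}.
\]
\end{enumerate}
Under $(\mathcal H_\gamma)$, the equivalents for $\W$ also hold for $\bar Y$ if $\bar\gamma(t)=O(t^{-\theta'})$ for some $\theta'>\theta$.
\end{theorem}

In case (b) the last condition is satisfied by all square summable steps, and the preconditioner matters only through its value at the saddle $z$.

\section{Reduction to a torus}\label{sec:torus}

We treat both processes at once and write $X$ for $Y$ or $\bar Y$. We fix a large time $t$ and put $\beta=\beta_t$, $\eps=\eps_t$ and
\[
\iota=0,\quad h=0\quad\text{if }X=Y;\qquad\qquad\iota=1,\quad h=\bar\gamma(t)+t^{-3}\quad\text{if }X=\bar Y.
\]
The times $\Gamma_n$ are called grid times. For the diffusion, every time is a grid time.

\subsection{Boundedness of the potential}

\begin{lemma}\label{lem:moment}
We have $\sup_{s\ge0}\Ex U(X_s)\le CU(x_0)$.
\end{lemma}
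\begin{proof}
For $Y$, use It\^o's formula and \eqref{eq:drift}. For $\bar Y$, let $\Delta$ be the increment over a step, or part of a step, of length $u$ starting from $x$. We have
\begin{equation}\label{eq:taylorU}
U(x+\Delta)\le U(x)+\nabla V(x)\cdot\Delta+C|\Delta|^2 ,
\end{equation}
so $\Ex U(x+\Delta)\le(1-2c_0u+Cu^2)U(x)+Cu$. The claim follows since $\gamma_n\to0$.
\end{proof}

Hence $\W([X_t],\nu_{a(t)})\le CU(x_0)$, and the upper bounds of Theorem \ref{thm:main} are trivial if $t$ is bounded or if $h$ exceeds a fixed negative power of $\beta$. We therefore assume that $h\le\beta^{-k_1}$, where $k_1\ge3$ depends only on $d$ and is chosen in Lemma \ref{lem:apriori}. For the steps used after $t/2$, define the truncated noise
\[
\hat\zeta_n(x)=\zeta_n(x)\one\{\gamma_n|\zeta_n(x)|\le\eps U^{1/2}(x)\}.
\]
Since $\zeta_n$ is centred,
\begin{equation}\label{eq:bias}
|\Ex\hat\zeta_n(x)|\le\beta\gamma_nU^{-1/2}(x)\,\Ex|\zeta_n(x)|^2\le C\beta hU^{1/2}(x).
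\end{equation}

\begin{lemma}\label{lem:confine}
For every large enough constant $R$, the following holds with probability at least $1-CU(x_0)t^{-6}$. We have $V(X_s)<R$ at $s=t$ and at all grid times $s\in[3t/4,t]$, and, if $X=\bar Y$, the truncation changes none of the noises used in $[t/2,t]$.
\end{lemma}
\begin{proof}
Given the past, the probability of a truncation at step $n$ is at most $C_p(\beta\gamma_n)^p$ in case (i), and at most $Ce^{-\eta/(\beta\gamma_n)}\le C\gamma_ne^{-c\beta^2}$ in case (ii). The sum over $n$ is $O(t^{-6})$, for $p$ large in case (i). So we may use $\hat\zeta$ instead of $\zeta$.

We take $U^\beta$ as a Lyapunov function. For the diffusion at a time $s\in[t/2,t]$ we have $\beta\eps_s\le2$, and by \eqref{eq:drift} the generator applied to $U^\beta$ is at most $\beta U^\beta(-2c_0+C/U)\le-c_0\beta U^\beta+\beta C_0^\beta$, for some constant $C_0$.

For the scheme, write $\Delta=u(b+\hat\zeta)+\xi$, where $\xi$ is a centred Gaussian vector with covariance at most $C\eps uI_d$. By \eqref{eq:taylorU}, with all coefficients evaluated at $x$,
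\[
\frac{U^\beta(x+\Delta)}{U^\beta(x)}\le\exp\Big(\beta u\frac{\nabla V\cdot b}{U}+C\beta u^2+I_1+I_2\Big),\quad
I_1=\beta\frac{u\nabla V\cdot\hat\zeta+Cu^2|\hat\zeta|^2}{U},\quad I_2=\beta\frac{\nabla V\cdot\xi+C|\xi|^2}{U}.
\]
The variables $I_1$ and $I_2$ are independent. The truncation gives $|I_1|\le C$, so $\Ex e^{I_1}\le1+\Ex I_1+C\Ex I_1^2\le e^{C\beta^2hu}$ by \eqref{eq:bias}. A Gaussian integration gives $\Ex e^{I_2}\le e^{C\beta u/U}$. Therefore
\[
\Ex U^\beta(x+\Delta)\le U^\beta(x)\,e^{\beta u(-2c_0+C/U(x)+C\beta h)}\le(1-c_0\beta u/2)U^\beta(x)+\beta uC_0^\beta .
\]

By Lemma \ref{lem:moment}, $U(X)\le t^6$ at the first grid time after $t/2$, except with probability $CU(x_0)t^{-6}$. Given this, the drift inequalities yield $\Ex U^\beta(X_s)\le CC_0^\beta$ for $s\in[3t/4,t]$. The maximal inequality for the non-negative supermartingale $U^\beta(X_s)+\beta C_0^\beta(t-s)$ bounds the probability that $V$ reaches $R$ by $C\beta t(C_0/R)^\beta$. This is $O(t^{-6})$ if $R$ is large.
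\end{proof}

\subsection{Localization}

Fix a large $R>2E+2$. Let $\chi$ be smooth, with $0\le\chi'\le1$, $\chi(v)=v$ for $v\le R$ and $\chi(v)=R+1$ for $v\ge R+2$. Take an open cube containing $\{V\le R+2\}$, and let $\T$ be the flat torus obtained by gluing its faces. Let $\omega$ be a smooth cut-off function, compactly supported in the cube and equal to $1$ near $\{V\le R\}$. On $\T$ define
\[
\tilde V=\chi(V),\qquad\tilde M=\omega M+(1-\omega)I_d .
\]
The communication height on $\T$ satisfies $\tilde H\le\chi(H)$, and $\tilde H=H$ where $H<R$. So $\tilde H(x,x^\star)-\tilde V(x)\le E$. If $H(x,x^\star)\ge R$, then $V(x)\ge R-E$ and $\tilde H(x,x^\star)-2\tilde V(x)<-1$. Hence $K$ and the points where it is attained are unchanged.

The law of $X$ depends on $\sigma$ only through $M$, so we may take $\sigma=M^{1/2}$. Let $t_0\in[3t/4,t]$ be a grid time. Let $(Z_s)_{s\ge t_0}$ be the diffusion, or the scheme, on $\T$ with coefficients $\tilde V,\tilde M$ and noise $\hat\zeta\one_{\{V<R\}}$, started from $X_{t_0}$. On the event of Lemma \ref{lem:confine} we have $Z_t=X_t$. Let $\nu\propto e^{-\beta\tilde V}$ on $\T$. If $|f(x)|\le C(1+|x|)$, and if $\tilde f$ is bounded by $C$ on $\T$ and equals $f$ on $\{V\le R\}$, then Lemmas \ref{lem:moment} and \ref{lem:confine} and the Cauchy-Schwarz inequality give
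\begin{equation}\label{eq:transfer}
\Ex f(X_t)-\nu_{a(t)}f=\Ex\tilde f(Z_t)-\nu\tilde f+O\big(U(x_0)t^{-3}\big).
\end{equation}
Here we also used that both Gibbs measures give a contribution $\lesssim e^{-\beta R}$ outside $\{V\le R\}$.

From now on we work on $\T$, drop the tildes on $V$, $M$ and $H$, and identify functions on $\T$ with periodic functions on $\R^d$.

\section{Langevin equation with frozen temperature}\label{sec:frozen}

In this section $\beta=1/\eps$ is any large number. The frozen generator and its Dirichlet form are
\begin{equation}\label{eq:L}
Lf=-M\nabla V\cdot\nabla f+\eps\dv(M\nabla f)=\eps e^{\beta V}\dv(e^{-\beta V}M\nabla f),\qquad\cE(f,g)=\eps\,\nu(\nabla f\cdot M\nabla g).
\end{equation}
We write $P_\tau=e^{\tau L}$ and $\cE(g)=\cE(g,g)$. Covariances and $L^p$ norms $\|\cdot\|_p$ refer to $\nu$. The normalizing constant of $e^{-\beta V}$ lies between $c\eps^d$ and $C$, and the density of $\nu$ varies by a bounded factor on every ball of radius $O(\eps)$. Define
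\[
\langle f,g\rangle_{-1}=\int_0^\infty\Cov(f,P_\tau g)\,d\tau,\qquad\text{so that}\qquad\|f\|_{-1}=\sup_g\frac{\Cov(f,g)}{\cE(g)^{1/2}} .
\]

Let $p_\tau(x,y)$ be the fundamental solution of $L$ on $\R^d$. In the variables $\beta x$ and $\beta\tau$, the operator $L$ is uniformly elliptic, and its coefficients are bounded in $\mathcal C^{1+\iota}$ uniformly in $\beta$. The Gaussian upper bound and the interior Schauder estimates \cite[Chapters 1 and 3]{Friedman} therefore give
\begin{equation}\label{eq:kernel}
|\nabla_x^jp_\tau(x,y)|\le C(\eps\tau)^{-(d+j)/2}e^{-c|x-y|^2/(\eps\tau)},\qquad0\le j\le2+\iota,\quad0<\tau\le8\eps .
\end{equation}
In particular $\|P_\eps f\|_\infty\le e^{C\beta}\|f\|_1$.

\subsection{Two Poincar\'e inequalities}

Let $g_y$ denote the Lebesgue average of $g$ on the ball $B(y,\eps)$.

\begin{lemma}\label{lem:chain}
For $x,y\in\T$ we have $\int_{B(x,\eps)}(g-g_y)^2\,dx'\lesssim e^{\beta H(x,y)}\cE(g)$. Consequently, for every Borel set $B$,
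\begin{equation}\label{eq:chain}
\int_B|g-g_y|\,d\nu\lesssim\sup_{x\in B}e^{\beta(H(x,y)/2-V(x))}\,\cE(g)^{1/2},\qquad\text{and}\qquad\Var(g)\lesssim e^{\beta E}\cE(g).
\end{equation}
\end{lemma}
\begin{proof}
Take a path from $x$ to $y$ on which $V\le H(x,y)+\eps$. From a maximal $\eps$-separated subset of this path we extract points $x=y_0,y_1,\dots,y_n=y$ with $|y_{i+1}-y_i|\le3\eps$ and $n\le C\beta^d$. On $B(y_i,4\eps)$ we have $V\le H(x,y)+C\eps$, so $\int_{B(y_i,4\eps)}|\nabla g|^2\lesssim e^{\beta H(x,y)}\cE(g)$. The Euclidean Poincar\'e inequality on these balls bounds $g-g_x$ on $B(x,\eps)$ and each difference $g_{y_i}-g_{y_{i+1}}$. Summing gives the first claim. For \eqref{eq:chain}, cover $B$, or $\T$, by $O(\beta^d)$ balls $B(x,\eps)$ centred in this set. On each of them the density of $\nu$ is $\lesssim e^{-\beta V(x)}$.
\end{proof}

\begin{proposition}\label{prop:mixing}
For bounded $f$ and $\tau>0$,
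\begin{equation}\label{eq:L1decay}
\|f\|_{-1}\lesssim e^{\beta K/2}\|f\|_\infty,\qquad\|P_\tau f-\nu f\|_1\lesssim\min(1,e^{\beta K}/\tau)\,\|f\|_\infty .
\end{equation}
Moreover there is $k_0=k_0(d)$ such that, for $\tau\ge T:=\beta^{k_0}e^{\beta E}$,
\begin{equation}\label{eq:mixing}
\|P_\tau f-\nu f\|_\infty\le e^{-\beta^2}\|f\|_1 .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:chain}, $\Cov(f,g)\le2\|f\|_\infty\|g-g_{x^\star}\|_1\lesssim e^{\beta K/2}\|f\|_\infty\cE(g)^{1/2}$, which is the first bound. The spectral theorem and the inequality $e^{-u}\le1/u$ give $|\Cov(P_\tau f,g)|\le\tau^{-1}\|f\|_{-1}\|g\|_{-1}$. The supremum over $|g|\le1$ gives the second bound. For \eqref{eq:mixing}, write $P_\tau=P_\eps P_{\tau-2\eps}P_\eps$. The outer factors cost $e^{C\beta}$, and the spectral gap is $\gtrsim e^{-\beta E}$ by \eqref{eq:chain}.
\end{proof}

\subsection{A gradient bound without the spectral gap}

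\begin{lemma}\label{lem:grad}
For $g\in\mathcal C^2(\T)$ we have $\|\nabla g\|_1\lesssim\|Lg\|_1$.
\end{lemma}
\begin{proof}
We may assume that $Lg\ne0$. Divide $\T$ into $O(\beta^d)$ cubes with side between $\eps$ and $2\eps$. Let $B$ be one of them, let $\nu_B$ be the minimum of the density of $\nu$ on $B$, and let $J=\|Lg\|_1/\nu_B$. Subtracting a constant, we assume that $0$ is a median of $g$ on $B$ for the Lebesgue measure. For $r>0$ let $g^r=\max(-r,\min(r,g))$. Then
\[
\cE(g^r)=\cE(g^r,g)=-\nu(g^rLg)\le r\|Lg\|_1,\qquad\text{so}\qquad\int_{B\cap\{|g|<r\}}|\nabla g|^2dx\lesssim rJ .
\]
Let $p=2+2/d$. The Sobolev-Poincar\'e inequality for $g^r$, which has median $0$, gives $\int_B|g^r|^pdx\lesssim(rJ)^{p/2}$. Hence $\vol(B\cap\{|g|\ge r\})\lesssim(J/r)^{p/2}$. We apply the Cauchy-Schwarz inequality on $\{|g|<J\}$ and on each set $\{2^iJ\le|g|<2^{i+1}J\}$ and obtain
\[
\int_B|\nabla g|\,dx\lesssim J+\sum_{i\ge0}2^{-ip/4}\,2^{i/2}J\lesssim J,
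\]
because $p>2$. Thus $\int_B|\nabla g|\,d\nu\lesssim\|Lg\|_1$, and we sum over the cubes.
\end{proof}

\begin{lemma}\label{lem:analytic}
For $\tau\ge8\eps$ we have $\|LP_{\tau-\eps}f\|_1\lesssim\tau^{-1}\|P_{\tau/2}f-\nu f\|_1$.
\end{lemma}
\begin{proof}
By homogeneity we may assume that $\|P_{\tau/2}f-\nu f\|_1=1$. The function $F=P_\eps(P_{\tau/2}f-\nu f)$ satisfies $\|F\|_1\le1$ and $\|F\|_2\le e^{C\beta}$. For $|g|\le1$, the function $\Phi(z)=\nu(g\,e^{zL}F)$ is holomorphic in $\{\operatorname{Re}z>0\}$. It is bounded there by $e^{C\beta}$, and it is bounded by $1$ on the positive real axis. The three lines theorem in the variable $\log z$ gives $|\Phi(z)|\le e^{C\beta|\arg z|}$. So $|\Phi|\le C$ on the disc with centre $s>0$ and radius $s/\beta$, and $|\Phi'(s)|\le C\beta/s$ by Cauchy's inequality. Take $s=\tau/2-2\eps\ge\tau/4$ and the supremum over $g$.
\end{proof}

\subsection{Weighted bounds on the derivatives}

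Let $\Lambda=1+\|\nabla V\|_\infty$ and fix $\lambda\in[\Lambda\beta,2\Lambda\beta]$. A \emph{weight} is a positive periodic function $w$ such that $w(x)\le e^{\lambda|x-y|}w(y)$ for all $x,y$. If $g\neq0$ is bounded, then
\[
g^\sharp(z)=\sup_x|g(x)|e^{-\lambda|x-z|}
\]
is the smallest weight above $|g|$. A \emph{test function} is a continuous function on $\T$ if $\iota=0$, and a Lipschitz function if $\iota=1$. We let $\tn f$ be the infimum of $\nu w$ over the weights $w$ such that $|f|+\iota|\nabla f|\le w$ almost everywhere. A weight $w$ is a test function, and $\tn w\lesssim\nu w$. Finally, set
\[
\cD u=\sum_{j=1}^{2+\iota}|\nabla^ju|,\qquad\Theta_f(\tau)=\nu\big((\cD P_\tau f)^\sharp\big).
\]

\begin{proposition}\label{prop:smoothing}
Let $f$ be a test function and let $w\ge|f|+\iota|\nabla f|$ be a weight.
\begin{enumerate}[label=(\alph*)]
\item For $\tau\le8\eps$ and $1\le j\le2+\iota$ we have $|\nabla^jP_\tau f|\lesssim\tau^{-(j-\iota)/2}w$.
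\item For $\tau\ge8\eps$ we have $\Theta_f(\tau)\lesssim\tau^{-1}\|P_{\tau/2}f-\nu f\|_1$.
\end{enumerate}
In particular $\Theta_f(\tau)\lesssim\tau^{-1}\tn f$ for all $\tau>0$.
\end{proposition}
\begin{proof}
(a) We have $\nabla^jP_\tau f(x)=\int\nabla^j_xp_\tau(x,y)(f(y)-\iota f(x))\,dy$ and $|f(y)-\iota f(x)|\le|y-x|^\iota e^{\lambda|y-x|}w(x)$. Since $\lambda^2\eps\tau\le C$, the Gaussian factor in \eqref{eq:kernel} absorbs the exponential.

(b) Let $g=P_{\tau-\eps}f$. By \eqref{eq:kernel}, for all $x$ and $z$ we have $\cD P_\eps g(x)\lesssim\int e^{-\lambda|x-y|}|g(y)-g(z)|\,dy$. Therefore
\[
(\cD P_\tau f)^\sharp(z)\lesssim\int e^{-\lambda|v|}|g(z+v)-g(z)|\,dv\le\int\!\!\int_0^1e^{-\lambda|v|}|v|\,|\nabla g(z+sv)|\,ds\,dv .
\]
The density of $\nu$ at $z$ is at most $e^{(\Lambda-1)\beta|v|}$ times its density at $z+sv$. Integrating in $z$ gives $\Theta_f(\tau)\lesssim\|\nabla g\|_1$. We conclude with Lemmas \ref{lem:grad} and \ref{lem:analytic}.
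\end{proof}

\section{Decreasing temperature: the SDE and its Euler-Maruyama scheme}\label{sec:decreasing}

We return to $\beta=\beta_t$ and take $\lambda=\Lambda\beta$. Let $T$ be as in \eqref{eq:mixing}, and let $t_0$ be the last grid time not exceeding $t-4\beta^2T$. Since $e^{\beta E}=(t+e)^{1-\kappa}$, we have $t-t_0\lesssim t^{1-\kappa}$, so $t_0\ge3t/4$.

For $s\in[t_0,t]$, let $P^s$ and $\nu^s$ be the semigroup and the Gibbs measure frozen at $\beta_s$. Section \ref{sec:frozen} applies to them with the same weights, and
\begin{equation}\label{eq:nus}
\|d\nu^s/d\nu-1\|_\infty\le C(\beta_t-\beta_s)\lesssim t^{-\kappa}.
\end{equation}
So we may use $\nu=\nu^t$ in all the norms. We compare the law of $Z_r$ with $\nu$ through
\[
\rho(r)=\sup_{w\text{ weight}}\Ex w(Z_r)/\nu w .
\]
Since $\T$ is bounded, $\rho(r)\le e^{C\beta}$.

\subsection{Weak error bounds}

\begin{lemma}\label{lem:domino}
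Let $t_0\le s_0<s\le t$, where $s_0$ is a grid time. Let $f$ be a test function and $G_\tau=\dv(M\nabla P^s_\tau f)$. Then
\begin{equation}\label{eq:domino}
\Big|\Ex f(Z_s)-\Ex P^s_{s-s_0}f(Z_{s_0})-\int_{s_0}^s(\eps_r-\eps_s)\,\Ex G_{s-r}(Z_r)\,dr\Big|\lesssim h\,\tn f\sup_{[s_0,s]}\rho .
\end{equation}
\end{lemma}
\begin{proof}
We apply It\^o's formula to $P^s_{s-r}f(Z_r)$ up to a time $s'<s$ and let $s'\uparrow s$. The integral converges absolutely, because $|\eps_r-\eps_s|\le C(s-r)/t$ and $\Theta_f(\tau)\lesssim\tau^{-1}\tn f$. For the diffusion the left-hand side of \eqref{eq:domino} vanishes, by \eqref{eq:L}.

For the scheme, let $r\in[\Gamma_n,\Gamma_{n+1})$, $\tau=s-r$ and $u=P^s_\tau f$. Put $x=Z_{\Gamma_n}$ and $y=Z_r=x+\Delta$. Let $b$, $\eps'$ and $\hat\zeta$ be the drift, the temperature and the noise used in this step. The left-hand side of \eqref{eq:domino} is then $|\int_{s_0}^s\Ex\,e(r)\,dr|$, where
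\[
e(r)=\hat\zeta\cdot\nabla u(y)+(b(x)-b(y))\cdot\nabla u(y)+\eps'(M(x)-M(y)):\nabla^2u(y)+(\eps'-\eps_r)G_\tau(y).
\]
We condition on the past at time $\Gamma_n$. We have $\beta h\le1$ and $\beta\gamma_{n+1}|\hat\zeta|\le C$, and $\hat\zeta$ is independent of the Brownian increment. With \eqref{eq:bias}, this gives
\[
|\Ex\hat\zeta|\lesssim h,\qquad|\Ex\Delta|+|\Ex[\hat\zeta\otimes\Delta]|\le Ch,\qquad\Ex\big[(1+|\hat\zeta|)|\Delta|^le^{\lambda|\Delta|}\big]\le Ch^{l/2}\quad(l=0,1,2).
\]
On the segment from $x$ to $y$ we have $\cD u\le e^{\lambda|\Delta|}\Psi$, where $\Psi=(\cD u)^\sharp(x)$.

$\bullet$ \textbf{First term.} By Taylor's formula its expectation is $\Ex\hat\zeta\cdot\nabla u(x)+\Ex[\hat\zeta\otimes\Delta]:\nabla^2u(x)+O(h\Psi)$, which is $\lesssim h\Psi$ in absolute value.

$\bullet$ \textbf{Second and third terms.} Replacing $\nabla u(y)$ and $\nabla^2u(y)$ by their values at $x$ costs $O(h\Psi)$ in expectation. Since $b$ and $M$ are $\mathcal C^2$, we have $|\Ex[b(y)-b(x)]|+|\Ex[M(y)-M(x)]|\le Ch$. These terms therefore contribute $O(h\Psi)$.

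$\bullet$ \textbf{Last term.} It contributes $O(h\Psi)$ because $|\eps'-\eps_r|\le Ch$.

Removing the conditioning, we get $|\Ex\,e(r)|\lesssim h\rho(\Gamma_n)\Theta_f(\tau)\lesssim h\tau^{-1}\rho(\Gamma_n)\tn f$. We use this bound for $\tau\ge h$, where $\int_h^t d\tau/\tau\le4\log t$. For $\tau<h$, Proposition \ref{prop:smoothing}(a) gives directly $\Ex|e(r)|\lesssim(1+\sqrt{h/\tau})\rho(\Gamma_n)\tn f$, and $\int_0^h(1+\sqrt{h/\tau})d\tau=3h$.
\end{proof}

\subsection{First order expansion of the law}

Set $\delta=t^{-\kappa}+h$. We first show that the law of $Z$ is close to $\nu$ in relative terms, even in regions where $\nu$ is very small.

\begin{lemma}\label{lem:apriori}
If $k_1$ is large enough, then for all $s\in[t-2T,t]$ and all test functions $f$,
\[
\rho(s)\le5,\qquad|\Ex f(Z_s)-\nu f|\lesssim\delta\,\tn f .
\]
\end{lemma}
\begin{proof}
Let $s\in[t_0+2T,t]$ and let $s_0$ be the last grid time not exceeding $s-T$. By \eqref{eq:mixing} and \eqref{eq:nus}, $\|P^s_{s-s_0}f-\nu f\|_\infty\lesssim t^{-\kappa}\tn f$. The integrand in \eqref{eq:domino} is at most $Ct^{-1}(s-r)\rho(r)\Theta_f(s-r)\lesssim t^{-1}\rho(r)\tn f$ in absolute value, and $T/t\lesssim t^{-\kappa}$. Hence
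\begin{equation}\label{eq:boot}
|\Ex f(Z_s)-\nu f|\lesssim\delta\Big(1+\sup_{[s-2T,s]}\rho\Big)\tn f .
\end{equation}
We apply this to a weight $f=w$. If $k_1$ is large enough, we get $\rho(s)\le2+\frac12\sup_{[s-2T,s]}\rho$. By induction, $\rho(s)\le4+2^{-j}e^{C\beta}$ for $s\ge t_0+2jT$. With $j=\lfloor\beta^2\rfloor$ we obtain $\rho\le5$ on $[t-2\beta^2T,t]$, and we insert this bound in \eqref{eq:boot}.
\end{proof}

\begin{proposition}\label{prop:expansion}
Let $\beta'_t=2/(A^2(t+e))$. Uniformly over the test functions with $|f|+\iota|\nabla f|\le C$,
\[
\big|\Ex f(Z_t)-\nu f-\beta_t'\,\langle V,f\rangle_{-1}\big|\lesssim t^{-\theta-\kappa}+h .
\]
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:domino} with $s=t$ and $s_0=t-T'$, where $T'\in[T,T+1]$. By \eqref{eq:mixing} and Lemma \ref{lem:apriori},
\[
\Ex f(Z_t)-\nu f=\int_0^{T'}(\eps_{t-\tau}-\eps_t)\,\Ex G_\tau(Z_{t-\tau})\,d\tau+O(\beta^kh+e^{-\beta^2/2}).
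\]
We have $\eps_{t-\tau}-\eps_t=\beta_t'\eps^2\tau(1+O(T/t))$. The function $G_\tau$ is a test function with $\tn{G_\tau}\le C\Theta_f(\tau)$, so Lemma \ref{lem:apriori} gives $|\Ex G_\tau(Z_{t-\tau})-\nu G_\tau|\lesssim\delta\,\Theta_f(\tau)$. The integral is therefore equal to $\beta'_t\int_0^{T'}\tau\eps^2\nu G_\tau\,d\tau$, up to an error
\[
\lesssim\frac\delta t\int_0^{T'}\tau\Theta_f(\tau)\,d\tau\lesssim\frac\delta t\Big(1+\int_0^{T'}\|P_{\tau/2}f-\nu f\|_1\,d\tau\Big)\lesssim\frac\delta t\,e^{\beta K}\lesssim\delta\,t^{-\theta}.
\]
Here we used Proposition \ref{prop:smoothing}, then \eqref{eq:L1decay}, and $e^{\beta K}=(t+e)^{1-\theta}$. An integration by parts in space gives $\eps^2\nu G_\tau=\cE(V,P_\tau f)=-\partial_\tau\Cov(V,P_\tau f)$. Hence
\[
\int_0^{T'}\tau\eps^2\nu G_\tau\,d\tau=\langle V,f\rangle_{-1}-\langle V,P_{T'}f\rangle_{-1}-T'\Cov(V,P_{T'}f).
\]
The last two terms are $O(e^{-\beta^2/2})$ by \eqref{eq:L1decay} and \eqref{eq:mixing}.
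\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $f$ be a $1$-Lipschitz function on $\R^d$ with $f(x^\star)=0$. If $X=Y$ we also allow a continuous function with $|f|\le1$. Let $\tilde f=\omega f$. By \eqref{eq:transfer} and Proposition \ref{prop:expansion},
\begin{equation}\label{eq:master}
\Ex f(X_t)-\nu_{a(t)}f=\beta'_t\langle V,\tilde f\rangle_{-1}+O\big(\beta^k(t^{-\theta-\kappa}+h)+U(x_0)t^{-3}\big).
\end{equation}

$\bullet$ \textbf{Upper bounds.} By \eqref{eq:L1decay}, $|\langle V,\tilde f\rangle_{-1}|\lesssim e^{\beta K}$. This proves (a) and the first claim of (c).

\medskip

$\bullet$ \textbf{Lower bounds.} Formula \eqref{eq:master} also holds for the bounded Lipschitz function $f=\chi(V)$ on $\R^d$, with $\tilde f$ equal to the potential on $\T$. The main term is then $\beta_t'\|V\|_{-1}^2$. To prove (b) and the second claim of (c), it is enough to bound from below
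\[
\|V\|_{-1}^2=\sup_\varphi\Cov(V,\varphi)^2/\cE(\varphi).
\]

Suppose that $K=0$, and take $\varphi=V$. Each of the sets $\{V\le\eps\}$ and $\{3\eps\le V\le5\eps\}$ contains a ball of radius $c\eps$, so it has $\nu$-measure $\gtrsim1$. Hence $\Var(V)\gtrsim1$ and $\|V\|^2_{-1}\gtrsim1$.

Suppose that $K>0$ is attained at a point $x$ with $V(x)>0$. Let $H_x=H(x,x^\star)=K+2V(x)$, and let $\mathcal O$ be the component of $\{V<H_x\}$ containing $x$. Every $y\in\mathcal O$ satisfies $H(y,x^\star)=H_x$, so $V(y)\ge V(x)$ by the definition of $K$. The Lipschitz function $\varphi=\one_{\mathcal O}\min(1,\beta(H_x-V))$ satisfies $\cE(\varphi)\lesssim e^{-\beta H_x}$. Since $\nu V\to0$,
\[
\Cov(V,\varphi)\ge(V(x)-\nu V)\,\nu\varphi\gtrsim e^{-\beta V(x)} .
\]
Thus $\|V\|_{-1}^2\gtrsim e^{\beta K}$.

In the remaining non-balanced case, $K>0$ and there is a component $\mathcal O$ of $\{V<K\}$ for which \eqref{eq:ratio} is constant on no interval $(0,r_0)$. Let $p(\beta)=\nu(\mathcal O)$ and $\varphi=\one_{\mathcal O}\min(1,\beta(K-V))$. Then
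\[
\cE(\varphi)\lesssim e^{-\beta K},\qquad|\Cov(V,\varphi)+p'(\beta)|\lesssim e^{-\beta K}.
\]
It suffices to show that $|p'(\beta)|=e^{-o(\beta)}$ along some sequence $\beta\to\infty$. If this fails, there are $r_0>0$ and $p_\infty$ such that $p(\beta)-p_\infty=O(e^{-r_0\beta})$. The image $\varrho$ of the signed measure $(\one_{\mathcal O}-p_\infty)dx$ under $V$ then has a Laplace transform that is $O(e^{-r_0\beta})$. So the entire function $z\mapsto\int_{[0,r_0)}e^{z(r_0-r)}\varrho(dr)$, which has exponential type, is bounded on $\R^+$ and on $\{\operatorname{Re}z\le0\}$. By the Phragm\'en-Lindel\"of and Liouville theorems it is constant, and it tends to $0$ at $-\infty$. Hence $\varrho$ vanishes on $[0,r_0)$. This means that \eqref{eq:ratio} equals $p_\infty$ for small $r$, a contradiction.

\medskip

$\bullet$ \textbf{Proof of \eqref{eq:steplower}.} This argument takes place on $\R^d$, with the original scheme, and does not use the restriction on $h$. Choose $r$ such that $\{V\le1\}\subset B(0,r)$, and $\varphi\in\mathcal C_c^\infty$ equal to $|x|^2/2$ on $B(0,r+2)$. Let $L_a$ be the generator frozen at $a$. Let $\Delta$ be the increment over a step of length $\gamma$ from $x$, with coefficient $a$. If $|x|\le r+1$, then $\Ex|\Delta|^6=O(\gamma^3)$ and
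\[
\Ex\varphi(x+\Delta)-\varphi(x)-\gamma L_a\varphi(x)=\tfrac12\gamma^2\big(|b_a(x)|^2+\Ex|\zeta_1(x)|^2\big)+O(\gamma^3).
\]
For all other $x$ the left-hand side is $O(\gamma^2)$. This follows from Taylor's formula at order four on bounded sets, and from $\mathbb P(|\Delta|\ge|x|/2)\le C\gamma^2$ for large $|x|$. So there are functions $\psi_a$, bounded and Lipschitz uniformly in $a$ and equal to $|b_a|^2/2$ on $B(0,r)$, such that
\[
\Ex\varphi(x+\Delta)-\varphi(x)\ge\gamma L_a\varphi(x)+\gamma^2(\psi_a(x)-C\gamma),\qquad x\in\R^d .
\]
We have $\nu_a(L_a\varphi)=0$, and $L_a\varphi=x\cdot b_a+\frac12a^2\tr M$ on $B(0,r)$. The complement of this ball has mass $O(e^{-1/a^2})$. The Cauchy-Schwarz inequality then gives $\nu_a\psi_a\ge ca^4$ for small $a$.

Let $D$ be the supremum in \eqref{eq:steplower}. The functions $L_a\varphi$ are uniformly Lipschitz and $\varphi$ is bounded. Summing over the steps contained in $[t,2t]$, we get
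\[
C\ge\sum_n\Big(-C\gamma_nD+\gamma_n^2\big(c\log^{-2}t-CD-C\gamma_n\big)\Big)\ge-CtD+c\,t\,\gamma_{N(2t)}\log^{-2}t .
\]
This is \eqref{eq:steplower}. \qed

\begin{remark}\label{rem:balanced}
Let $d=1$ and $x_0=0$. Let $V$ and $\sigma$ be even, and let $-1,0,1$ be the only critical points of $V$. Then $V$ is balanced and $K=V(0)>0$. All the laws are symmetric, so only even test functions matter, and $\T$ and $\omega$ can be chosen symmetric. An even function $g$ satisfies $g_{-1}=g_1$, so \eqref{eq:chain}, applied to each half of $\T$, gives $\|g-g_1\|_1\lesssim\cE(g)^{1/2}$. Hence \eqref{eq:L1decay} holds for even $f$ with $K$ replaced by $0$. The proof above then gives $\dist([Y_t],\nu_{a(t)})\lesssim t^{-1}$, which is much smaller than $t^{-\theta}$.
\end{remark}

\section{Proof of Theorem \ref{thm:equiv}}\label{sec:equiv}

The remainder in \eqref{eq:master} is smaller than $t^{-\theta}$ by a power of $t$. It remains to compute the supremum of $\langle V,\tilde f\rangle_{-1}$ over each of the two classes of functions. We write $f$ for $\tilde f$.

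\medskip

$\bullet$ \textbf{Case (a).} We take $x^\star=0$. Let $B$ be a small ball centred at $0$ on which $\nabla^2V\ge cI_d$, and let $g_B$ be the $\nu$-average of $g$ on $B$. The Brascamp-Lieb inequality \cite{BL} on this convex set gives $\int_B(g-g_B)^2d\nu\le C\eps\int_B|\nabla g|^2d\nu\le C\cE(g)$. Outside $B$ we have $H(x,0)-2V(x)\le-c$. So \eqref{eq:chain} gives $|g_B-g_0|\lesssim\cE(g)^{1/2}$, and then $\int_{B^c}|g-g_B|\,d\nu\le Ce^{-c\beta}\cE(g)^{1/2}$. Since $\Cov(F,g)=\nu((F-\nu F)(g-g_B))$, every bounded $F$ satisfies
\begin{equation}\label{eq:local}
\|F\|_{-1}\le C\|F\|_2+Ce^{-c\beta}\|F\|_\infty .
\end{equation}
The matrix $QM(0)$ has positive eigenvalues, so $S$ exists and is unique. Let $\psi$ be a smooth function on $\T$ equal to $x^\top Sx/2$ near $0$. By the equation for $S$,
\[
-L\psi=V-\eps\tr(M(0)S)+F,
\]
where $F$ is uniformly bounded and $F(x)=o(|x|^2)+O(\eps|x|)$ near $0$. Laplace's method gives $\|F\|_2=o(\eps)$. By \eqref{eq:local},
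\[
\langle V,f\rangle_{-1}=\Cov(\psi,f)+o(\eps)\|f\|_{-1}.
\]
Again by \eqref{eq:local}, $\|f\|_{-1}$ is $O(1)$ in the bounded class and $O(\sqrt\eps)$ in the Lipschitz class. Under $\nu$, the density of $x/\sqrt\eps$ converges to that of $G$ in $L^1((1+|y|^3)dy)$. The two suprema are therefore equivalent to $\eps\,\Ex|q|$ and to $\eps^{3/2}\sup_{[f]_{\mathrm{Lip}}\le1}\Ex[qf(G)]$. Both constants are positive since $S\neq0$. We conclude with $\beta_t'\eps\sim1/(t\log t)$ and $\sqrt\eps\sim A/\sqrt{2\log t}$.

\medskip

$\bullet$ \textbf{Case (b).} Since $H_m>V(m)$, the function $H(\cdot,x^\star)$ is constant near $m$, so $m$ is a local minimum of $V$. Let $B$ be a small ball centred at $m$ on which $V$ is convex. Define
\[
\ell(g)=g_m-g_{x^\star},\qquad\mathcal R=\sup_g\frac{\ell(g)^2}{\cE(g)},\qquad c_f=\int_B(f-\nu f)\,d\nu .
\]
We have
\[
\Cov(f,g)=c_f\,\ell(g)+\int_B(f-\nu f)(g-g_m)\,d\nu+\int_{B^c}(f-\nu f)(g-g_{x^\star})\,d\nu .
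\]
On $B$ we have $H(x,m)=V(x)$, and outside $B$ we have $H(x,x^\star)-2V(x)\le K-c$. By \eqref{eq:chain}, the two integrals are $O(e^{\beta(K/2-c)})\|f\|_\infty\cE(g)^{1/2}$. By Lemma \ref{lem:chain}, $|c_f|\mathcal R^{1/2}\lesssim e^{\beta K/2}\|f\|_\infty$. Now $\langle V,f\rangle_{-1}$ is the scalar product of the linear forms $\Cov(V,\cdot)$ and $\Cov(f,\cdot)$ for the norm dual to $\cE^{1/2}$, and $\ell$ has norm $\mathcal R^{1/2}$. Hence
\[
\langle V,f\rangle_{-1}=c_V\,c_f\,\mathcal R+O(e^{\beta(K-c)})\|f\|_\infty .
\]
By Laplace's method, $\nu(B)\sim(\det Q/\det Q_m)^{1/2}e^{-\beta V(m)}$ and $c_V\sim V(m)\nu(B)$. The supremum of $c_f$ is equivalent to $2\nu(B)$ in the bounded class and to $|m-x^\star|\nu(B)$ in the Lipschitz class. Finally, Lemma \ref{lem:EK} gives $\beta'_tV(m)\nu(B)^2\mathcal R\sim c_\sigma t^{-\theta}$. \qed

\appendix
\section{Appendix}

The next lemma is the Eyring-Kramers formula for the capacity. The argument is that of \cite{BEGK}, adapted to a variable matrix $M$ and a $\mathcal C^2$ potential.

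\begin{lemma}\label{lem:EK}
Under the assumptions of Theorem \ref{thm:equiv}(b),
\[
\mathcal R\sim\mathcal R_0:=\frac{2\pi}{\mu}\Big(\frac{|\det Q_z|}{\det Q}\Big)^{1/2}e^{\beta H_m}.
\]
\end{lemma}
\begin{proof}
Choose coordinates $x=z+M(z)^{1/2}O\xi$, with $O$ orthogonal and $\xi=(\xi_1,\xi')$, in which
\[
V=H_m-\tfrac12\mu\xi_1^2+\tfrac12\textstyle\sum_{i\ge2}\lambda_i\xi_i^2+o(|\xi|^2),
\]
with $\xi_1>0$ on the side of $m$. Then $\mu\prod_i\lambda_i=\det M(z)\,|\det Q_z|$. The normalizing constant of $\nu$ is $\mathcal Z\sim(2\pi\eps)^{d/2}(\det Q)^{-1/2}$, so
\begin{equation}\label{eq:cap}
\mathcal R_0^{-1}\sim\frac{\eps}{\mathcal Z}(\det M(z))^{1/2}e^{-\beta H_m}\Big(\frac{\mu}{2\pi\eps}\Big)^{1/2}\prod_{i\ge2}\Big(\frac{2\pi\eps}{\lambda_i}\Big)^{1/2}.
\end{equation}
Fix a small $\eta>0$. We work in a neighbourhood of $z$ where the remainder in $V$ is at most $\eta|\xi|^2/2$ in absolute value and $\nabla g\cdot M\nabla g$ is within a factor $1\pm\eta$ of $|\nabla_\xi g|^2$.

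\medskip

$\bullet$ \textbf{Upper bound.} Choose $r$ and then $r'$ small, so that the slabs $\{r\le\pm\xi_1\le2r,\ |\xi'|\le r'\}$ lie in the components of $\{V<H_m\}$ containing $m$ and $x^\star$ respectively. For $s\in[r,2r]$ and $|\xi'|\le r'$, let $D(s,\xi')=g(s,\xi')-g(-s,\xi')$. The Cauchy-Schwarz inequality gives
\[
D(s,\xi')^2\le e^{\beta H_m+\frac\beta2\sum_{i\ge2}(\lambda_i+\eta)\xi_i^2}\Big(\frac{2\pi\eps}{\mu-\eta}\Big)^{1/2}\int_{-2r}^{2r}(\partial_1g)^2e^{-\beta V}d\xi_1 .
\]
Let $\varpi$ be the probability measure on $[r,2r]\times\{|\xi'|\le r'\}$ with density proportional to $e^{-\frac\beta2\sum(\lambda_i+\eta)\xi_i^2}$. By \eqref{eq:cap}, $\|D\|^2_{L^2(\varpi)}\le(1+C\eta)\mathcal R_0\cE(g)$ for large $\beta$. The density of $\varpi$ is $\lesssim1$, so Lemma \ref{lem:chain} on the two slabs gives $\|D-\ell(g)\|^2_{L^2(\varpi)}\lesssim e^{\beta(H_m-c)}\cE(g)$. Hence $\limsup\mathcal R/\mathcal R_0\le1+C\eta$.

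\medskip

$\bullet$ \textbf{Lower bound.} Let $B'=\{|\xi_1|<r,\ |\xi'|<C_1r\}$, with $C_1$ large and $r$ small, so that $V>H_m$ on the lateral boundary of $B'$. The points $(\pm r,0)$ lie in different components of the compact set $\{V\le H_m\}\setminus B'$. Indeed, this set contains no critical point at level $H_m$, so the gradient flow would push a connected subset containing both points into $\{V<H_m\}$, and we would get $H(m,x^\star)<H_m$. By compactness the two points are still separated in $\Omega=\{V\le H_m+v\}\setminus B'$ for some $v>0$, which we take so small that $\Omega$ does not meet the lateral boundary. Let $\phi$ be a locally constant function on $\Omega$, with values in $\{0,1\}$, equal to $1$ at $(r,0)$ and to $0$ at $(-r,0)$.

Since $V$ is convex in $\xi'$ on the closure of $B'$, its sublevel sets in each face $\{\xi_1=\pm r\}$ are connected. So $\phi$ is constant on the part of each face that lies in $\Omega$. A path in $\{V<H_m\}$ starting from $m$ can only enter $B'$ through the face $\{\xi_1=r\}$, so $\phi=1$ near $m$. Likewise $\phi=0$ near $x^\star$.

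Extend $\phi$ to $B'$ as the function of $\xi_1$ that goes from $0$ to $1$ with derivative proportional to $e^{-\beta(\mu+\eta)\xi_1^2/2}$. Multiply it by a smooth function of $V$, with values in $[0,1]$, equal to $1$ on $\{V\le H_m+v/3\}$ and to $0$ on $\{V\ge H_m+2v/3\}$. The resulting Lipschitz function $g$ satisfies $\ell(g)=1$. The set $\{V\ge H_m+v/3\}$ contributes $o(\mathcal R_0^{-1})$ to $\cE(g)$. The rest of the energy comes from $B'$, and is at most $(1+C\eta)\mathcal R_0^{-1}$ by \eqref{eq:cap}. We conclude by letting $\eta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} {\sc Boccardo, L., and Gallou\"et, T.} Non-linear elliptic and parabolic equations involving measure data. {\em J. Funct. Anal. 87} (1989), 149--169.

\bibitem{BEGK} {\sc Bovier, A., Eckhoff, M., Gayrard, V., and Klein, M.} Metastability in reversible diffusion processes I: sharp asymptotics for capacities and exit times. {\em J. Eur. Math. Soc. 6} (2004), 399--424.

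\bibitem{BP} {\sc Bras, P., and Pag\`es, G.} Convergence of Langevin-Simulated Annealing algorithms with multiplicative noise. arXiv:2109.11669 (2021).

\bibitem{BP2} {\sc Bras, P., and Pag\`es, G.} Convergence of Langevin-Simulated Annealing algorithms with multiplicative noise II: Total Variation. arXiv:2205.15039 (2022).

\bibitem{BL} {\sc Brascamp, H.~J., and Lieb, E.~H.} On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. {\em J. Funct. Anal. 22} (1976), 366--389.

\bibitem{CHS} {\sc Chiang, T.-S., Hwang, C.-R., and Sheu, S.~J.} Diffusion for global optimization in $\mathbb R^n$. {\em SIAM J. Control Optim. 25} (1987), 737--753.

\bibitem{FT} {\sc Fournier, N., and Tardif, C.} On the simulated annealing in $\mathbb R^d$. arXiv:2003.06360 (2020).

\bibitem{Friedman} {\sc Friedman, A.} {\em Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

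\bibitem{GM} {\sc Gelfand, S.~B., and Mitter, S.~K.} Recursive stochastic algorithms for global optimization in $\mathbb R^d$. {\em SIAM J. Control Optim. 29} (1991), 999--1018.

\bibitem{HKS} {\sc Holley, R.~A., Kusuoka, S., and Stroock, D.~W.} Asymptotics of the spectral gap with applications to the theory of simulated annealing. {\em J. Funct. Anal. 83} (1989), 333--347.

\bibitem{Marquez} {\sc M\'arquez, D.} Convergence rates for annealing diffusion processes. {\em Ann. Appl. Probab. 7} (1997), 1118--1139.

\bibitem{Miclo} {\sc Miclo, L.} Recuit simul\'e sur $\mathbb R^n$. \'Etude de l'\'evolution de l'\'energie libre. {\em Ann. Inst. H. Poincar\'e Probab. Statist. 28} (1992), 235--266.

\bibitem{PP} {\sc Pag\`es, G., and Panloup, F.} Unadjusted Langevin algorithm with multiplicative noise: total variation and Wasserstein bounds. arXiv:2012.14310 (2020).

\bibitem{SC} {\sc Sivak, D.~A., and Crooks, G.~E.} Thermodynamic metrics and optimal paths. {\em Phys. Rev. Lett. 108} (2012), 190602.

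\bibitem{Stein} {\sc Stein, E.~M.} {\em Topics in Harmonic Analysis Related to the Littlewood-Paley Theory}. Princeton University Press, 1970.

\bibitem{TT} {\sc Talay, D., and Tubaro, L.} Expansion of the global error for numerical schemes solving stochastic differential equations. {\em Stochastic Anal. Appl. 8} (1990), 483--509.

\bibitem{TWZ} {\sc Tang, W., Wu, Y., and Zhou, X.~Y.} Discrete-time simulated annealing: a convergence analysis via the Eyring-Kramers law. {\em Numer. Algebra Control Optim. 14} (2024).

\bibitem{TZ} {\sc Tang, W., and Zhou, X.~Y.} Simulated annealing from continuum to discretization: a convergence analysis via the Eyring-Kramers law. arXiv:2102.02339 (2021).

\bibitem{WZ} {\sc Wang, Y., and Zhu, L.} Non-convex optimization in singular loss landscapes: selection of minimizers and simulated annealing. arXiv:2612.04186 (2026).

\end{thebibliography}
\end{document}
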